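\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage[margin=28mm]{geometry}

\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\LGS}{LG\rtimes S^1}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\title{Generalised String Classes and Stokes' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An invariant polynomial on the Lie algebra of $G$ determines a higher string class for
every principal bundle whose structure group is the based loop group $\Omega G$. Vozzo
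proved that this is a characteristic class, equal to the pull-back of the transgression of
the polynomial by the holonomy of a Higgs field. We deduce this from one application of
Stokes' theorem to a rectangle. The proof uses no universal bundle, gives an identity of
differential forms, and works for every Lie group.

We also give a short proof of Vozzo's two formulae for the string class of an
$\LGS$-bundle, by lifting the Higgs field to a null vector in the affine Lie algebra.
\end{abstract}

\section{Introduction}

The string class was introduced by Killingback \cite{Killingback} as the obstruction to
lifting a loop group bundle to the Kac--Moody central extension. For bundles of based
loops, Carey and Murray \cite{CM} identified it with the pull-back of the generator of
$H^3(G)$ by the holonomy. Murray and Stevenson \cite{MS} then treated an arbitrary loop
group bundle $P\to M$. They expressed its string class in terms of a connection and a Higgs
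field $\Phi$, and showed that it is the integral over the circle of the first Pontrjagyn
class of a $G$-bundle $\widetilde P\to M\times S^1$. The passage from $P$ to $\widetilde P$
is the caloron correspondence of Garland and Murray \cite{GM}.

In his thesis, Vozzo extended these results to all odd degrees. He proved
\cite[Theorem 3.2.8]{Vozzo} that for an $\Omega G$-bundle $P$ and an invariant polynomial
$f$, the Chern--Weil class of $\widetilde P$ integrates over the circle to
$\hol_\Phi^*\tau(f)$, where $\tau(f)$ is the transgression of $f$, and that the result is a
characteristic class of $P$. Our main purpose is to simplify the proof of this theorem,
which appears below as Theorem \ref{T:main}.

The proof in \cite{Vozzo} establishes closedness, independence of choices and the holonomy
formula by three separate calculations. The last takes place on a loop space and involves
a binomial expansion, repeated integration by parts and a summation identity. The shortest
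route we know of in the literature goes through the path fibration $PG\to G$ (see
\cite{MV1} and the summary in \cite[\S2]{Vozzo2}). There one shows that the class is
independent of the connection and Higgs field, makes $PG$ into a Fr\'echet principal bundle,
equips it with a connection and Higgs field, calculates their curvature and covariant
derivative, and transfers the answer to $P$ by a classifying map.

We need none of these steps. Cutting the circle trivialises $\widetilde P$, so that its
connection becomes a $1$-form $b$ on $M\times[0,2\pi]$. The Chern--Weil form of $tb$ is a
closed form on $M\times[0,2\pi]\times[0,1]$. Of the four sides of the rectangle, one
contributes the string form, one contributes $\hol_\Phi^*\tau(f)$ and two contribute
nothing. Closedness and independence of choices can be read off from the resulting identity.

The devices in this argument are not new. Trivialisation by parallel transport is used in
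\cite{CM,Vozzo}, and the scaling $tb$ is that of Chern and Simons \cite{CS}. Integration over
a two-parameter family of connections is the standard way to compare Chern--Simons forms, as
in \cite{SS}. Closest to our use of it is the work of Alekseev and Meinrenken \cite{AM}, who
apply it to families of flat connections in order to construct invariant primitives for the
pull-back of $\tau(f)$ to the path fibration. For the Chern character, a congruence of the
same shape as Proposition \ref{P:stokes} appears in \cite[\S5]{Schlarmann}. What we add is the
observation that one such integration, in a suitable trivialisation of $\widetilde P$, proves
all of Vozzo's theorem.

The other principal results of \cite{Vozzo}, Theorems 4.1.3 and 4.2.3 there (see also
\cite{MV2}), calculate the string class of an $\LGS$-bundle. We reprove these as well,
replacing the bundle gerbe calculation by the Bianchi identity. Here we follow Brylinski's
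method of scalar curvature \cite{Brylinski}, which Gomi \cite{Gomi} recast in terms of reduced
splittings, and we view the Higgs field as a field in the affine Lie algebra, an idea going
back to \cite{GM}. The saving comes from noticing that the reduced splitting written down in
\cite[\S4.1.2]{Vozzo} is the inner product with a null vector.

Section \ref{S:background} sets up Higgs fields and the bundle $\widetilde P$. The main
theorem is proved in section \ref{S:main}. Section \ref{S:rotation}, which is independent of
these two, deals with $\LGS$.

We close with our conventions. All maps are smooth and all bundles are principal. The base
$M$ may be a Fr\'echet manifold, provided it has smooth partitions of unity. We put
$S^1=\RR/2\pi\ZZ$ and $\partial=\partial/\partial\theta$. The group of maps $S^1\to G$ is $LG$,
and $\Omega G$ is the subgroup with $\gamma(0)=1$. We write $\ad$ for the adjoint action of a
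group and $\Theta$ for the left-invariant Maurer--Cartan form. In integrals over the fibre
$d\theta$ is placed on the right, so that $\int_{S^1}(\alpha+\beta\wedge d\theta)=
\int_0^{2\pi}\beta\,d\theta$ when $\alpha$ and $\beta$ contain no $d\theta$.

\section{Higgs fields and $\Omega G$-bundles}\label{S:background}

In this section and the next, $G$ is any finite-dimensional Lie group, $\fg$ is its Lie
algebra and $\pi\colon P\to M$ is an $\Omega G$-bundle.

\subsection{Invariant polynomials}

For $k\geq1$ let $I^k(\fg)$ be the space of symmetric, $\ad$-invariant, $k$-linear functions
on $\fg$, and fix $f\in I^k(\fg)$. We evaluate $f$ on $\fg$-valued forms using the wedge
product, and indicate a repeated argument by an exponent. The \emph{transgression} of $f$ is
the form
$$
\tau(f)=\Bigl(-\frac12\Bigr)^{k-1}\frac{k!\,(k-1)!}{(2k-1)!}\,
f\bigl(\Theta,[\Theta,\Theta]^{k-1}\bigr)
$$
on $G$. It is bi-invariant and therefore closed.

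For a $\fg$-valued $1$-form $b$ on any manifold, put $F_b=db+\frac12[b,b]$. Invariance of $f$
gives the polynomial identity $f([X,Y],X^{k-1})=0$, so the Bianchi identity $dF_b=[F_b,b]$
gives
\begin{equation}\label{E:closed}
d f(F_b^{\,k})=k\,f\bigl([F_b,b],F_b^{\,k-1}\bigr)=0 .
\end{equation}

\subsection{Higgs fields and their holonomy}

\begin{definition}[\cite{MS}]
A \emph{Higgs field} on $P$ is a map $\Phi\colon P\to L\fg$ with
$$
\Phi(p\gamma)=\ad(\gamma^{-1})\Phi(p)+\gamma^{-1}\partial\gamma
\qquad(p\in P,\ \gamma\in\Omega G).
$$
\end{definition}

Like connections, Higgs fields exist locally and are preserved by convex combinations, so they
exist globally. Fix a Higgs field $\Phi$ and a connection $A$ with curvature $F$, and put
$$
\nabla\Phi=d\Phi+[A,\Phi]-\partial A .
$$

For $p\in P$ let $g_p\colon[0,2\pi]\to G$ be the solution of
$g_p^{-1}\partial g_p=\Phi(p)$ with $g_p(0)=1$. It depends smoothly on $p$. If
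$\gamma\in\Omega G$, then $g_p\gamma$ solves the initial value problem belonging to $p\gamma$,
so
\begin{equation}\label{E:g}
g_{p\gamma}=g_p\gamma .
\end{equation}
In particular $g_p(2\pi)$ depends only on $\pi(p)$. This defines the \emph{Higgs field
holonomy} $\hol_\Phi\colon M\to G$.

\subsection{The caloron correspondence and string forms}

The $G$-bundle over $M\times S^1$ corresponding to $P$ is
$$
\widetilde P=(P\times G\times S^1)/\Omega G,\qquad
(p,g,\theta)\gamma=(p\gamma,\gamma(\theta)^{-1}g,\theta),
$$
with $G$ acting on the right of the middle factor. We recall its connection from \cite{MS}.
To a map $p\colon U\to P$ attach the $\fg$-valued $1$-form
$$
A_p=p^*A+\Phi(p)\,d\theta
$$
on $U\times S^1$, where loops are evaluated at $\theta$. A map $\gamma\colon U\to\Omega G$ can
be read as a map $U\times S^1\to G$, and then
\begin{equation}\label{E:gauge}
A_{p\gamma}=\ad(\gamma^{-1})A_p+\gamma^*\Theta .
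\end{equation}
Indeed, along $U$ this is the transformation law of $A$, and along $S^1$ it is that of $\Phi$.
A local section $p$ of $P$ gives a local section $\tilde p(m,\theta)=[p(m),1,\theta]$ of
$\widetilde P$, and $\widetilde{p\gamma}=\tilde p\gamma$. By \eqref{E:gauge} there is thus a
unique connection $\tilde A$ on $\widetilde P$ with $\tilde p^*\tilde A=A_p$ for all local
sections $p$. We call its curvature $\tilde F$.

\begin{lemma}\label{L:stringform}
The \emph{string form}
$$
s_f(A,\Phi)=k\int_{S^1}f(\nabla\Phi,F^{k-1})\,d\theta
$$
descends from $P$ to $M$, where it equals $\int_{S^1}f(\tilde F^k)$.
\end{lemma}

\begin{proof}
For any map $p\colon U\to P$ we have, omitting $p^*$,
$$
F_{A_p}=dA+d\theta\wedge\partial A+d\Phi\wedge d\theta+\tfrac12[A,A]+[A,\Phi]\wedge d\theta
=F+\nabla\Phi\wedge d\theta .
$$
Hence $p^*s_f(A,\Phi)=\int_{S^1}f(F_{A_p}^{\,k})$. By \eqref{E:gauge} the right side is
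unchanged when $p$ is replaced by $p\gamma$. It therefore depends only on $\pi\circ p$, which
means that the string form descends. Taking $p$ to be a local section gives the stated
equality.
\end{proof}

\section{Higher string classes for $\Omega G$-bundles}\label{S:main}

Write $h=\hol_\Phi$. We first cut the circle open.

\begin{lemma}\label{L:section}
There is a map $\sigma\colon M\times[0,2\pi]\to\widetilde P$, covering the quotient map to
$M\times S^1$, such that $b=\sigma^*\tilde A$ restricts to $h^*\Theta$ on $M\times\{0\}$ and to
$0$ on $M\times\{2\pi\}$.
\end{lemma}

\begin{proof}
Set
$$
\sigma(m,\theta)=\bigl[p,\;g_p(\theta)^{-1}h(m),\;\theta\bigr],\qquad p\in\pi^{-1}(m).
$$
By \eqref{E:g} this does not depend on $p$. If $p$ is a local section, then
$\sigma=\tilde p\,u$ with $u=g_p^{-1}h$, so $b=\ad(u^{-1})A_p+u^*\Theta$. The form $A_p$
restricts to zero at both ends, because $A$ takes values in loops vanishing at $\theta=0$.
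Finally, $u=h$ at $\theta=0$ and $u=1$ at $\theta=2\pi$.
\end{proof}

On $M\times[0,2\pi]\times[0,1]$, with last coordinate $t$, consider the $1$-form $tb$ and its
Chern--Weil form
$$
\omega=f(F_{tb}^{\,k})
=\omega_0+\omega_1\wedge d\theta+\omega_2\wedge dt+\omega_3\wedge d\theta\wedge dt .
$$
Here the $\omega_j$ are forms on $M$ depending on the parameters $\theta$ and $t$.

\begin{proposition}\label{P:stokes}
As differential forms on $M$,
$$
s_f(A,\Phi)=\hol_\Phi^*\tau(f)-d\int_0^1\!\!\int_0^{2\pi}\omega_3\,d\theta\,dt .
$$
\end{proposition}

\begin{proof}
By \eqref{E:closed}, $d\omega=0$. As $\omega_1$ and $\omega_2$ have odd degree, the
coefficient of $d\theta\wedge dt$ in this equation reads
$\partial_t\omega_1-\partial_\theta\omega_2+d_M\omega_3=0$. Integrating over the rectangle gives
\begin{equation}\label{E:rectangle}
\int_0^{2\pi}\bigl(\omega_1|_{t=1}-\omega_1|_{t=0}\bigr)\,d\theta
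+\int_0^1\bigl(\omega_2|_{\theta=0}-\omega_2|_{\theta=2\pi}\bigr)\,dt
=-\,d\int_0^1\!\!\int_0^{2\pi}\omega_3\,d\theta\,dt .
\end{equation}
Each of the four terms on the left is determined by the restriction of $tb$ to the
corresponding side.

On the sides $t=0$ and $\theta=2\pi$ this restriction is zero, so these terms vanish.

On the side $t=1$ it is $\sigma^*\tilde A$. This term is $\int_{S^1}f(\tilde F^k)$, which is
$s_f(A,\Phi)$ by Lemma \ref{L:stringform}.

On the side $\theta=0$ it is $t\,h^*\Theta$. Since $d\Theta=-\frac12[\Theta,\Theta]$, we have
$$
F_{t\Theta}=-\tfrac12\,t(1-t)[\Theta,\Theta]-\Theta\wedge dt .
$$
This term is therefore
$$
-k\Bigl(-\frac12\Bigr)^{k-1}\int_0^1t^{k-1}(1-t)^{k-1}dt\;
h^*f\bigl(\Theta,[\Theta,\Theta]^{k-1}\bigr)=-h^*\tau(f),
$$
because Euler's beta integral has the value $(k-1)!^2/(2k-1)!$. Substituting the four terms
in \eqref{E:rectangle} finishes the proof.
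\end{proof}

When $G$ is compact and connected, $I^k(\fg)$ is identified with $H^{2k}(BG;\RR)$, and in
\cite{Vozzo} both maps out of $H^{2k}(BG;\RR)$ are defined through this identification. The
following statement therefore contains Vozzo's theorem.

\begin{theorem}[{cf.\ \cite[Theorem 3.2.8]{Vozzo}}]\label{T:main}
Let $P\to M$ be an $\Omega G$-bundle with connection $A$ and Higgs field $\Phi$, and let
$f\in I^k(\fg)$. The string form $s_f(A,\Phi)$ is closed. Its de Rham class does not depend on
$A$ or $\Phi$ and is a characteristic class of $P$. The diagram
$$
\begin{CD}
I^k(\fg) @>{f\,\mapsto\,[f(\tilde F^k)]}>> H^{2k}(M\times S^1)\\
@V{\tau}VV @VV{\int_{S^1}}V\\
H^{2k-1}(G) @>{\hol_\Phi^*}>> H^{2k-1}(M)
\end{CD}
$$
commutes, and both composites send $f$ to this class.
\end{theorem}

\begin{proof}
By Proposition \ref{P:stokes} the string form differs from the closed form
$\hol_\Phi^*\tau(f)$ by an exact form. So it is closed, and with Lemma \ref{L:stringform} we
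obtain the assertions about the diagram. The form $\hol_\Phi^*\tau(f)$ does not involve $A$.
Its class does not depend on $\Phi$, since the line segment between two Higgs fields gives a
smooth homotopy between their holonomies. Lastly, given a bundle map $P'\to P$ covering
$\varphi\colon M'\to M$, we may calculate the class of $P'$ using the pull-backs of $A$ and
$\Phi$. Their string form is $\varphi^*s_f(A,\Phi)$. The class is thus natural under pull-back,
that is, characteristic.
\end{proof}

For example, if $\langle\ ,\ \rangle$ is an invariant inner product and
$f=-\frac1{8\pi^2}\langle\ ,\ \rangle$, then the string form is the Murray--Stevenson form
$-\frac1{4\pi^2}\int_{S^1}\langle F,\nabla\Phi\rangle\,d\theta$, and
$\tau(f)=\frac1{48\pi^2}\langle\Theta,[\Theta,\Theta]\rangle$.

\section{String structures for $\LGS$-bundles}\label{S:rotation}

Now let $G$ be compact, simple and simply connected, and let $\langle\ ,\ \rangle$ be the
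invariant inner product for which long roots have squared length $2$. For $\xi,\zeta\in L\fg$
put
$$
(\xi\,|\,\zeta)=\frac1{2\pi}\int_{S^1}\langle\xi,\zeta\rangle\,d\theta .
$$
Let $K=\LGS$, with product
$(\gamma,\phi)(\gamma',\phi')=(\gamma\rho_\phi(\gamma'),\phi+\phi')$, where
$\rho_\phi(\gamma)(\theta)=\gamma(\theta-\phi)$. It acts on its Lie algebra
$\fk=L\fg\oplus\RR$ by
\begin{equation}\label{E:ad}
\ad(\gamma,\phi)^{-1}(\xi,x)
=\bigl(\rho_\phi^{-1}(\ad(\gamma^{-1})\xi-x\,\gamma^{-1}\partial\gamma),\,x\bigr).
\end{equation}

\subsection{The central extension and its invariant form}

In \cite[\S4.1.1]{Vozzo} the central extension $U(1)\to\widehat K\to K$ comes with a connection
$\nu$ whose curvature is
$R=\frac i{4\pi}\int_{S^1}\langle\Theta,\partial\Theta\rangle\,d\theta$. This connection is
left-invariant, because the $1$-form on $K\times K$ given there, which measures the failure of
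$\nu$ to be multiplicative, vanishes along the second factor. Our argument applies to any
central extension with a left-invariant connection of curvature $R$.

Write the elements of its Lie algebra $\widehat\fk$ as triples $(\xi,x,u)$, where $(\xi,x)$ is
the image in $\fk$ and $iu$ is the value of $\nu$. The central circle is generated by
$c=(0,0,1)$, and the adjoint action of $\widehat K$ factors through $K$. For $X=(\xi,x,u)$ and
$Y=(\zeta,y,v)$, left invariance gives $\nu([X,Y])=-R(X,Y)$, so that
$$
[X,Y]=\bigl([\xi,\zeta]-x\,\partial\zeta+y\,\partial\xi,\;0,\;-(\xi\,|\,\partial\zeta)\bigr).
$$
This is the affine Lie algebra. We shall use its standard symmetric bilinear form
\cite[Chapter 4]{PS},
$$
\pair XY=(\xi\,|\,\zeta)-xv-yu .
$$

\begin{lemma}\label{L:invariant}
The form $\pair{\ }{\ }$ is invariant under $\widehat\fk$ and under $K$.
\end{lemma}

\begin{proof}
With $Z=(\eta,z,w)$, integration by parts gives
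$$
\pair{[X,Y]}Z=([\xi,\zeta]\,|\,\eta)+x(\zeta\,|\,\partial\eta)+y(\eta\,|\,\partial\xi)
+z(\xi\,|\,\partial\zeta).
$$
This is cyclically symmetric, which proves the first claim. It follows that
$\pair{\ad(g_t)X}{\ad(g_t)Y}$ has zero derivative along every smooth path $g_t$ in
$\widehat K$. As $G$ is simply connected, $\widehat K$ is connected, and the second claim
follows.
\end{proof}

\subsection{The string class of an $\LGS$-bundle}

Let $P\to M$ be a $K$-bundle. As in \cite{Vozzo}, take a good cover $\{U_\alpha\}$ of $M$, local
sections with $p_\beta=p_\alpha g_{\alpha\beta}$, and lifts $\hat g_{\alpha\beta}$ of the
transition functions to $\widehat K$. There are real functions $\kappa_{\alpha\beta\gamma}$ with
\begin{equation}\label{E:cocycle}
\hat g_{\alpha\beta}\,\hat g_{\beta\gamma}=e^{i\kappa_{\alpha\beta\gamma}}\,\hat g_{\alpha\gamma}.
\end{equation}
The \emph{string class} $s(P)$, which obstructs lifting $P$ to $\widehat K$, is the class of
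the integral \v Cech cocycle $\delta\kappa/2\pi$. We use the usual description of the
\v Cech--de Rham isomorphism: if $1$-forms $\lambda_{\alpha\beta}$ and $2$-forms $B_\alpha$ satisfy
\begin{equation}\label{E:zigzag}
\lambda_{\beta\gamma}-\lambda_{\alpha\gamma}+\lambda_{\alpha\beta}=d\kappa_{\alpha\beta\gamma},
\qquad B_\beta-B_\alpha=d\lambda_{\alpha\beta},
\end{equation}
then the forms $dB_\alpha/2\pi$ patch together to a de Rham representative of $s(P)$.

Let $(A,a)$ be a connection on $P$. Following \cite{Vozzo} we call its curvature $(F,f)$, so
from now on $f$ is the $2$-form $da$. A Higgs field is now a map $\Phi\colon P\to L\fg$ with
$$
\Phi(p(\gamma,\phi))=\rho_\phi^{-1}\bigl(\ad(\gamma^{-1})\Phi(p)+\gamma^{-1}\partial\gamma\bigr).
$$
By \eqref{E:ad}, this says exactly that $\psi=(\Phi,-1)\colon P\to\fk$ is equivariant for the
adjoint action. Put
$$
E=F+f\Phi,\qquad \nabla\Phi=d\Phi+[A,\Phi]-\partial A-a\,\partial\Phi .
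$$
Then
\begin{equation}\label{E:tensorial}
(E,0)=(F,f)+f\psi,\qquad(\nabla\Phi,0)=d\psi+[(A,a),\psi].
\end{equation}
So $E$ and $\nabla\Phi$ are horizontal and equivariant, and $(E\,|\,\nabla\Phi)$ descends to $M$.

\begin{theorem}[{\cite[Theorem 4.1.3]{Vozzo}}]\label{T:rotation}
The image of $s(P)$ in de Rham cohomology is the class of
$$
-\frac1{4\pi^2}\int_{S^1}\langle F+f\Phi,\nabla\Phi\rangle\,d\theta .
$$
\end{theorem}

\begin{proof}
The map $\psi$ has exactly one lift to $\widehat\fk$ which is everywhere null, namely
$$
\Psi=\bigl(\Phi,\,-1,\,-\tfrac12(\Phi\,|\,\Phi)\bigr).
$$
By uniqueness and Lemma \ref{L:invariant}, $\Psi$ is equivariant. Note that $\pair c\Psi=1$.
Define forms on $P$ by
$$
\hat A=(A,a,0),\qquad \hat F=d\hat A+\tfrac12[\hat A,\hat A],\qquad
D\Psi=d\Psi+[\hat A,\Psi],\qquad B=-\pair{\hat F}\Psi .
$$
Invariance and the Bianchi identity give $dB=-\pair{\hat F}{D\Psi}$. Differentiating
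$\pair\Psi\Psi=0$ gives $\pair\Psi{D\Psi}=0$. Hence
\begin{equation}\label{E:dB}
dB=-\pair{\hat F+f\Psi}{D\Psi}=-(E\,|\,\nabla\Phi).
\end{equation}
In the last step the central components drop out, since by \eqref{E:tensorial} both arguments
have middle component zero.

Let a subscript $\alpha$ denote pull-back by $p_\alpha$. Because $(A,a)$ is a connection, there
are real $1$-forms $\lambda_{\alpha\beta}$ with
\begin{equation}\label{E:lambda}
\ad(g_{\alpha\beta}^{-1})\hat A_\alpha+\hat g_{\alpha\beta}^{-1}d\hat g_{\alpha\beta}
=\hat A_\beta+\lambda_{\alpha\beta}\,c .
\end{equation}
Gauge transforming $\hat A_\alpha$ by the two sides of \eqref{E:cocycle} gives
$\lambda_{\alpha\beta}+\lambda_{\beta\gamma}=\lambda_{\alpha\gamma}+d\kappa_{\alpha\beta\gamma}$.
Taking curvatures in \eqref{E:lambda} gives
$\ad(g_{\alpha\beta}^{-1})\hat F_\alpha=\hat F_\beta+d\lambda_{\alpha\beta}\,c$, and pairing this
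with $\Psi_\beta=\ad(g_{\alpha\beta}^{-1})\Psi_\alpha$ gives
$-B_\alpha=-B_\beta+d\lambda_{\alpha\beta}$. So \eqref{E:zigzag} holds, and the theorem follows
from \eqref{E:dB}.
\end{proof}

\subsection{The string class and the first Pontrjagyn class}

The correspondence of \cite{BV} attaches to $P$ the circle bundle $Y=P/LG$ over $M$ and the
$G$-bundle
$$
\widetilde P=(P\times G\times S^1)/K,\qquad
(p,g,\theta)(\gamma,\phi)=\bigl(p(\gamma,\phi),\gamma(\theta)^{-1}g,\theta-\phi\bigr),
$$
over $Y$. Each $K$-orbit meets $\{\theta=0\}$ in one $LG$-orbit. So $\widetilde P$ is the bundle
associated to the $LG$-bundle $P\to Y$ by evaluation of loops at $0$. This description, and the
connection used below, are taken from \cite{MV2}. The class $p_1(\widetilde P)$ is represented by
$-\frac1{8\pi^2}\langle\tilde F,\tilde F\rangle$, where $\tilde F$ is the curvature of any
connection.

\begin{theorem}[{\cite[Theorem 4.2.3]{Vozzo}}]
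In de Rham cohomology, $s(P)$ is the integral of $p_1(\widetilde P)$ over the fibre of $Y\to M$.
\end{theorem}

\begin{proof}
The form $(A,a)+a\psi=(A+a\Phi,0)$ is equivariant and returns $\xi$ on the vector field generated
by $\xi\in L\fg$. It is therefore a connection on $P\to Y$. By \eqref{E:tensorial} and
$a\wedge a=0$, its curvature is $E+\nabla\Phi\wedge a$. The Pontrjagyn form of the induced
connection on $\widetilde P$, pulled back to $P$, is thus the value at the point $0\in S^1$ of
$$
-\frac1{8\pi^2}\bigl(\langle E,E\rangle+2\langle E,\nabla\Phi\rangle\wedge a\bigr).
$$
For a local section $p$ of $P\to M$, the map $(m,\theta)\mapsto p(m)(1,\theta)$ covers a local
trivialisation of $Y$. It pulls $a$ back to $p^*a+d\theta$. By horizontality and \eqref{E:ad}, it
pulls the values of $E$ and $\nabla\Phi$ at $0$ back to the values of $p^*E$ and $p^*\nabla\Phi$ at
$\theta$. The integral over the fibre is therefore
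$-\frac1{4\pi^2}\int_{S^1}\langle E,\nabla\Phi\rangle\,d\theta$, which represents $s(P)$ by
Theorem \ref{T:rotation}.
\end{proof}

\end{document}
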